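\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbL}{\mathbb{L}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mr}{\mathrm}
\newcommand{\PS}{\mathfrak{PS}^{\mathrm{F}}}
\newcommand{\mfQ}{\mathfrak{Q}}
\newcommand{\ocan}{\check{\omega}^{\mathrm{can}}}

\begin{document}

\title[A short proof of Wakabayashi's quantization theorem]{A Short Proof of the Quantization Theorem \\ for Curves with Frobenius-Projective Structure}
\author{Claude}
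\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Wakabayashi showed that a Frobenius-projective structure on a smooth curve in odd characteristic determines a Frobenius-constant quantization of the punctured cotangent bundle, and that this assignment is injective.
We give a short, self-contained proof.
The structure singles out a sheaf of ``linear functions'' $\ell$ on the punctured cotangent bundle, and the quantization is the algebra generated by the operators $\ell+\frac{\hslash}{2}\{\ell,-\}$.
Neither opers nor theta characteristics enter this construction, and injectivity is read off from a single product.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To quantize a symplectic variety is to deform its algebra of functions in the direction of the Poisson bracket.
There is usually no preferred way to do so, and one looks for geometric data that select one.
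D. Ben-Zvi and I. Biswas found such data for the punctured cotangent bundle of a Riemann surface (cf.~\cite{BZB}).
The Moyal--Weyl product on $\mathbb{C}^2$ is invariant under $\mr{SL}_2(\mathbb{C})$, so it can be transported along the charts of a projective structure.

In characteristic $p>2$, the counterpart of a projective structure is Y. Hoshi's notion of a {\it Frobenius-projective structure} (cf.~\cite{Hos}), in which the coefficients of the M\"obius transformations are $p$-th powers of functions.
The relevant quantizations are the {\it Frobenius-constant} ones, introduced by R. Bezrukavnikov and D. Kaledin (cf.~\cite{BK}).
For a smooth curve $X$, Y. Wakabayashi constructed a canonical injection
\[
\bigstar_X:\PS_X\hookrightarrow \mfQ^{\mr{FC}}_{(\mbA(\Omega_X)^\times,\ocan)}
\]
from the set of Frobenius-projective structures on $X$ to the set of Frobenius-constant quantizations of its punctured cotangent bundle (cf.~\cite{Wak}, Theorem 4.1).
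His proof converts the structure into a dormant $\mr{SL}_2$-oper, uses the oper to map pieces of a theta characteristic to $\mbA^2$, pulls back and glues Weyl algebras, and descends along a double covering.
Injectivity comes from comparing the coefficients of the product with projective connections.

The aim of this paper is to prove the same theorem directly. We rely on two observations.
\begin{itemize}
\item
Let $u$ be a chart and $\xi$ the dual fiber coordinate.
The classical construction uses $\sqrt{\xi}$, which is why it takes place on a double covering.
In characteristic $p$ the regular function $\xi^{(p+1)/2}$ serves equally well, and the span $\mcV$ of $\xi^{(p+1)/2}$ and $u\,\xi^{(p+1)/2}$ over the $p$-th powers is independent of the chart.
\item
The operators $\ell+\frac{\hslash}{2}\{\ell,-\}$ ($\ell\in\mcV$) generate an algebra which evaluation at $1$ identifies with $\mcO[[\hslash]]$.
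The resulting product is associative and globally defined by construction.
Thus we need neither the Moyal formula, nor its invariance, nor gluing isomorphisms.
\end{itemize}
Both devices have precedents.
Powers such as $\frac{1-p}{2}$ are a familiar substitute for square roots of the canonical bundle (cf., e.g., \cite{BV}, \S\,1.9).
In Darboux coordinates our operators are the shifts of F. Bopp (cf.~\cite{Bop}; \cite{dG}), which express Moyal multiplication by a linear function.
The idea of recovering the structure from the coefficient of $\hslash^2$ is taken from \cite{Wak}, Proposition 4.4.
No result of \cite{Wak} is used in the proof.

The first section fixes notation.
The second attaches a quantization to a sheaf of linear functions, and the third recalls Frobenius-projective structures.
The main theorem is stated and proved in the fourth section.
The last section, which the proof does not need, compares our construction with the earlier ones and shows that injectivity cannot be strengthened to isomorphism classes.

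\section{Preliminaries}

This section collects our conventions.
We work over an algebraically closed field $k$ of characteristic $p>2$, and varieties are integral.

\subsection{Coordinates}\label{Scoord}

For a smooth variety $S$, let $\mcO_S^p\subseteq\mcO_S$ be the subsheaf of $p$-th powers, and put $\mcC_S:=\mcO_S^p[[\hslash]]$.
We use the following standard fact.
If $(t_1,\dots,t_n):S\to\mbA^n$ is \'etale, then the monomials in the $t_i$ with all exponents $<p$ form a basis of $\mcO_S$ over $\mcO_S^p$.
It follows that $\partial_{t_i}^p=0$, and that $\mcO_S^p$ is the common kernel of the $\partial_{t_i}$.

Let $(S,\omega)$ be a smooth symplectic surface.
A {\bf Darboux pair} is a pair $(x,y)$ of functions on an open subset with $\omega=dy\wedge dx$.
Such a pair is an \'etale coordinate system, in which the Poisson bracket is
\[
\{f,g\}=\partial_yf\cdot\partial_xg-\partial_xf\cdot\partial_yg .
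\]
Derivations and brackets are extended coefficientwise to $\mcO_S[[\hslash]]$.

\subsection{The punctured cotangent bundle}

From now on $X$ is a smooth curve, not necessarily proper.
For a line bundle $\mcL$ on $X$, let $\mbA(\mcL)^\times$ be its total space with the zero section removed. We abbreviate
\[
T:=\mbA(\Omega_X)^\times .
\]
An \'etale function $u:U\to\mbA^1$ on an open subset of $X$ defines an invertible function $\xi_u$ on $T|_U$, whose value at the covector $\lambda\,du$ is $\lambda$.
We equip $T$ with half of the Liouville form, that is, $\ocan=\frac12\,d\xi_u\wedge du$.

A {\bf theta characteristic} $\mbL$ is a line bundle $\mcL$ together with an isomorphism $\mcL^{\otimes2}\cong\Omega_X$.
Squaring defines an \'etale Galois covering $\psi:\mbA(\mcL)^\times\to T$ with group $\mu_2=\{\pm1\}$, and we set $\check\omega_\mbL:=\psi^*\ocan$.

\section{Frobenius-constant quantizations}

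In this section $(S,\omega)$ is a smooth symplectic surface.
We show that a suitable sheaf of functions on $S$ determines a quantization.

\subsection{Quantizations}

We follow the definitions of \cite{Wak}, \S\S\,2.1 and 2.3.
A {\bf Frobenius-constant (FC) quantization} of $(S,\omega)$ is a multiplication $*$ making the $k[[\hslash]]$-module $\mcO_S[[\hslash]]$ a sheaf of associative $k[[\hslash]]$-algebras with center $\mcC_S$, such that
\[
f*g\equiv fg \pmod{\hslash},\qquad f*g-g*f\equiv\hslash\{f,g\}\pmod{\hslash^2}.
\]
The set of these multiplications is denoted by $\mfQ^{\mr{FC}}_{(S,\omega)}$.
If $\mu_2$ acts freely on $(S,\omega)$, the invariant ones are called {\bf $\mu_2$-FC quantizations} and form the subset $\mfQ^{\mu_2\text{-}\mr{FC}}_{(S,\omega)}$.
One passes from such a quantization to the quotient $S/\mu_2$ by restricting the product to invariant sections.

\subsection{Darboux modules}

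\begin{defi}
A {\bf Darboux module} on $(S,\omega)$ is an $\mcO_S^p$-submodule $\mcV\subseteq\mcO_S$ that is locally generated by a Darboux pair.
\end{defi}

If $\rho:S'\to S$ is \'etale, the pull-backs of the sections of $\mcV$ generate a Darboux module $\rho^*\mcV$ on $(S',\rho^*\omega)$.
For a local section $\ell$ of $\mcV$, consider the $\mcC_S$-linear operators
\[
L_\ell:=\ell+\tfrac{\hslash}{2}\{\ell,-\},\qquad R_\ell:=\ell-\tfrac{\hslash}{2}\{\ell,-\}
\]
on $\mcO_S[[\hslash]]$. Both depend $\mcO_S^p$-linearly on $\ell$.

\begin{prop}\label{Pstar}
Each Darboux module $\mcV$ determines an FC quantization $*=*_\mcV$ of $(S,\omega)$ with the following properties.
\begin{itemize}
\item[(i)] $\ell*g=L_\ell(g)$ and $g*\ell=R_\ell(g)$ for all $\ell\in\mcV$ and $g\in\mcO_S[[\hslash]]$.
\item[(ii)] For every \'etale morphism $\rho:S'\to S$, we have $\rho^*(f*_\mcV g)=\rho^*f*_{\rho^*\mcV}\rho^*g$.
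\end{itemize}
\end{prop}

\begin{proof}
Let $\mcA$ be the sheaf of $\mcC_S$-algebras of operators on $\mcO_S[[\hslash]]$ generated by all the $L_\ell$.
Where $\mcV$ is generated by a Darboux pair $(x,y)$, the algebra $\mcA$ is generated by
\[
L_x=x-\tfrac{\hslash}{2}\partial_y,\qquad L_y=y+\tfrac{\hslash}{2}\partial_x .
\]
In each of these the two summands commute. Hence
\[
L_x^p=x^p,\qquad L_y^p=y^p,\qquad [L_y,L_x]=\hslash,
\]
and the operators $L_x^iL_y^j$ ($0\le i,j<p$) span $\mcA$ over $\mcC_S$.
Their values at $1$ are congruent to $x^iy^j$ modulo $\hslash$, so these values form a $\mcC_S$-basis of $\mcO_S[[\hslash]]$ by \S\,\ref{Scoord}.
Therefore
\[
\mcA\longrightarrow\mcO_S[[\hslash]],\qquad a\longmapsto a(1)
\]
is an isomorphism of $\mcC_S$-modules.
We transport the multiplication of $\mcA$ along it:
\begin{equation}\label{Edef}
f*g:=a(g),\quad\text{where $a\in\mcA$ is the operator with $a(1)=f$.}
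\end{equation}
This makes $\mcO_S[[\hslash]]$ an associative $\mcC_S$-algebra with unit $1$.
Modulo $\hslash$, each $a$ is multiplication by $a(1)$, so $f*g\equiv fg$.

The first formula of (i) holds because $L_\ell(1)=\ell$.
The operators $R_x=x+\frac{\hslash}{2}\partial_y$ and $R_y=y-\frac{\hslash}{2}\partial_x$ commute with $L_x$ and $L_y$, so every $R_\ell$ commutes with $\mcA$.
For $g=a(1)$ we get $g*\ell=aR_\ell(1)=R_\ell\,a(1)=R_\ell(g)$, which is the second formula.

By (i), we have $\ell*g-g*\ell=\hslash\{\ell,g\}$.
Taking $\ell=x,y$, we see that a central section is killed by $\partial_x$ and $\partial_y$. Thus the center is exactly $\mcC_S$.
Moreover, for fixed $g\in\mcO_S$, the map $f\mapsto\hslash^{-1}(f*g-g*f)\bmod\hslash$ is an $\mcO_S^p$-linear derivation of $\mcO_S$.
It agrees with $\{-,g\}$ on $x$ and $y$, hence everywhere.
So $*$ is an FC quantization.

Finally, $\rho^*$ sends $\mcC_S$ into $\mcC_{S'}$ and satisfies $\rho^*\circ L_\ell=L_{\rho^*\ell}\circ\rho^*$. Thus (ii) follows from (\ref{Edef}).
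\end{proof}

\section{Frobenius-projective structures and related objects}

Here we recall the structures to be quantized and their other descriptions.

\subsection{Frobenius-projective structures}

Let $\mr{PGL}_2(\mcO_X^p)$ be the sheaf of groups on $X$ whose sections are locally given by invertible matrices over $\mcO_X^p$, up to scalars.
It acts by fractional linear transformations on the sheaf of \'etale morphisms from open subsets of $X$ to $\mbP^1$.

\begin{defi}[cf.~\cite{Hos}, Definition 2.1]
A {\bf Frobenius-projective structure} on $X$ is a subsheaf $\mcS$ of the latter sheaf which is a $\mr{PGL}_2(\mcO_X^p)$-torsor under this action.
We write $\PS_X$ for the set of them.
A {\bf chart} of $\mcS$ is a local section with values in $\mbA^1$.
\end{defi}

Every point of $X$ lies in the domain of a chart: take a local section $u$, replace it by $1/u$ if necessary, and shrink its domain.
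Since they are torsors, two structures that share a chart near every point are equal.

\subsection{Equivalent objects}\label{Sequiv}

The set $\PS_X$ has three other well-known descriptions.
They play no role in the proof, but they allow the main theorem to be phrased for each kind of object.

A {\it dormant indigenous bundle} is a $\mbP^1$-bundle with a connection of vanishing $p$-curvature and a section whose Kodaira--Spencer map vanishes nowhere.
By Cartier's theorem (cf.~\cite{Kat1}, Theorem 5.1), it has local horizontal trivializations, unique up to $\mr{PGL}_2(\mcO_X^p)$.
In these the section becomes an \'etale map to $\mbP^1$.
The maps so obtained form a Frobenius-projective structure, from which the bundle is recovered by gluing (cf.~\cite{Hos}, Proposition 3.11, for proper $X$).

Given $\mbL$, projectivization is a bijection from isomorphism classes of {\it dormant $(\mr{SL}_2,\mbL)$-opers} to those of dormant indigenous bundles (cf.~\cite{Wak1}, Proposition 2.4).
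Passing from an oper to its scalar differential equation $\mcL^{\otimes(-1)}\to\mcL^{\otimes3}$ is a bijection from the same set to the set of {\it projective connections for $\mbL$ having a full set of solutions} (cf.~\cite{BD}, \S\S\,2.1 and 2.8; \cite{Kat2}, Proposition 6.0.5).

\section{The main theorem}

We now state Wakabayashi's theorem and prove it in three steps.

\subsection{Statement of the main theorem}

\begin{thm}[cf.~\cite{Wak}, Theorem 4.1]\label{Tmain}
Let $X$ be a smooth curve over $k$ and $\mbL$ a theta characteristic on $X$.
Every Frobenius-projective structure on $X$ (equivalently, every object of one of the three kinds in \S\,\ref{Sequiv}) canonically determines a $\mu_2$-FC quantization of $(\mbA(\mcL)^\times,\check\omega_\mbL)$, and the map
\[
\bigstar_{X,\mbL}:\PS_X\longrightarrow\mfQ^{\mu_2\text{-}\mr{FC}}_{(\mbA(\mcL)^\times,\check\omega_\mbL)}
\]
so obtained is injective.
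Taking $\mu_2$-invariants turns it into an injection
\[
\bigstar_X:\PS_X\longrightarrow\mfQ^{\mr{FC}}_{(\mbA(\Omega_X)^\times,\ocan)}
\]
which is independent of $\mbL$.
\end{thm}

\subsection{Step I: Local construction}

For an \'etale function $u:U\to\mbA^1$, define on $T|_U$
\[
y_u:=\xi_u^{(p+1)/2},\qquad x_u:=\xi_u^{-p}\,u\,y_u,\qquad
\mcV_u:=\mcO_T^p\cdot y_u+\mcO_T^p\cdot u\,y_u .
\]
Let $v$ be a second \'etale function on $U$, and let a prime denote $d/du$.
Then $\xi_v=\xi_u/v'$, so
\begin{equation}\label{Ew}
y_v=w\,y_u,\qquad\text{where } w:=(v')^{-(p+1)/2}\in\mcO_X(U)^\times .
\end{equation}

\begin{lemma}\label{Llocal}
The pair $(x_u,y_u)$ is a Darboux pair generating $\mcV_u$.
If $v=\frac{\alpha u+\beta}{\gamma u+\delta}$ with $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\mr{GL}_2(\mcO_X^p(U))$, then $\mcV_v=\mcV_u$.
\end{lemma}

\begin{proof}
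The pair generates $\mcV_u$ because $\xi_u^{-p}$ is a unit of $\mcO_T^p$.
Since $p$-th powers are killed by $d$,
\[
dy_u\wedge dx_u=\xi_u^{-p}\,y_u\,dy_u\wedge du=\tfrac12\,\xi_u^{-p}\,d(\xi_u^{p+1})\wedge du=\tfrac12\,d\xi_u\wedge du .
\]
For the second assertion, put $\Delta:=\alpha\delta-\beta\gamma$.
The function $\gamma u+\delta$ is a unit because $v$ has no pole, and $v'=\Delta(\gamma u+\delta)^{-2}$.
Hence $w=\epsilon\,(\gamma u+\delta)$, where $\epsilon:=\Delta^{-(p+1)/2}(\gamma u+\delta)^p$ is a unit of $\mcO_X^p$.
By (\ref{Ew}),
\[
v\,y_v=\epsilon\,(\alpha\,u\,y_u+\beta\,y_u),\qquad y_v=\epsilon\,(\gamma\,u\,y_u+\delta\,y_u),
\]
and these two functions generate $\mcV_u$.
\end{proof}

\subsection{Step II: Global construction}

Let $\mcS\in\PS_X$.
By Lemma \ref{Llocal}, the subsheaves $\mcV_u$ attached to the charts $u$ of $\mcS$ agree on overlaps.
They are therefore the restrictions of a single Darboux module $\mcV_\mcS\subseteq\mcO_T$.
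Using Proposition \ref{Pstar}, we define
\[
\bigstar_X(\mcS):=*_{\mcV_\mcS},\qquad \bigstar_{X,\mbL}(\mcS):=*_{\psi^*\mcV_\mcS}.
\]
These definitions involve no choices, and the first does not involve $\mbL$.

The involution $-1\in\mu_2$ preserves $\check\omega_\mbL$ and $\psi^*\mcV_\mcS$.
By Proposition \ref{Pstar} (ii) it preserves $\bigstar_{X,\mbL}(\mcS)$, which is thus a $\mu_2$-FC quantization.
By the same assertion, the identification
\[
\psi^*:\mcO_T[[\hslash]]\xrightarrow{\ \sim\ }\bigl(\psi_*\mcO_{\mbA(\mcL)^\times}[[\hslash]]\bigr)^{\mu_2}
\]
is multiplicative.
So the invariant part of $\bigstar_{X,\mbL}(\mcS)$ is $\bigstar_X(\mcS)$, whatever $\mbL$ is.

\subsection{Step III: Injectivity}

Since $\bigstar_X$ factors through $\bigstar_{X,\mbL}$, it suffices to show that $\bigstar_X$ is injective.
Suppose that $\mcS_1$ and $\mcS_2$ give the same product $*$.
Near any given point, choose charts $u$ of $\mcS_1$ and $v$ of $\mcS_2$ with a common domain $U$.
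Write $(x,y,\xi):=(x_u,y_u,\xi_u)$.

Let $g\in\mcV_v$. We compute $y^2*g$ in two ways, by Proposition \ref{Pstar} (i).
As $y\in\mcV_u$, we have $y*y=y^2$ and
\[
y^2*g=L_y^2(g)=y^2g+\hslash\,y\,\partial_xg+\tfrac{\hslash^2}{4}\,\partial_x^2g .
\]
As $g\in\mcV_v$, we also have $y^2*g=R_g(y^2)$, which has no term in $\hslash^2$.
Hence $\partial_x^2g=0$.

The equality $u=\xi^px/y$ gives $\partial_xu=\xi^p/y$, so $\partial_x^2(hy)=\xi^{2p}y^{-1}h''$ for every $h\in\mcO_X(U)$.
By (\ref{Ew}) we may take $g=vwy$ and $g=wy$, and we obtain
\[
(vw)''=w''=0 .
\]
If $h''=0$, then $h=h'\cdot u+(h-uh')$, and both $h'$ and $h-uh'$ have derivative zero.
Therefore
\[
vw=\alpha u+\beta,\qquad w=\gamma u+\delta\qquad\text{with }\alpha,\beta,\gamma,\delta\in\mcO_X^p(U).
\]
The determinant $\alpha\delta-\beta\gamma=(vw)'w-vww'=v'w^2$ is a unit.
Thus $v=\frac{\alpha u+\beta}{\gamma u+\delta}$ is also a chart of $\mcS_1$.
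The two structures share a chart near every point, so $\mcS_1=\mcS_2$.
This proves Theorem \ref{Tmain}. \qed

\section{Two remarks on the main theorem}

This last section explains how the construction relates to its predecessors, and what its injectivity means.

\subsection{Comparison with the earlier constructions}

Let $u$ be a chart.
On the double covering of $T|_U$ where $\xi_u=y_0^2$, put $x_0:=uy_0$.
The pair $(x_0,y_0)$ is the map to $\mbA^2\setminus\{0\}$ along which \cite{BZB} and \cite{Wak} pull back the Weyl algebra.
Since $(x_u,y_u)=(y_0^{-p}x_0,\,y_0^p\,y_0)$, this pair generates the pull-back of $\mcV_u$.
Our local algebra is therefore the same Weyl algebra, generated by $x_0$ and $y_0$ with $[y_0,x_0]=\hslash$.

We identify it with $\mcO[[\hslash]]$ by the symmetric ordering, as in \cite{BZB}, so that $x_0*y_0=x_0y_0-\frac{\hslash}{2}$.
The local formula in \cite{Wak}, \S\,2.4, is written in the normal ordering, where $x_0*y_0=x_0y_0$.
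That ordering is not preserved by $(x_0,y_0)\mapsto(y_0,-x_0)$, whereas the symmetric one gives the same product in all charts.

\subsection{Isomorphism classes}

As in \cite{Wak}, Theorem \ref{Tmain} distinguishes quantizations as multiplications on $\mcO_T[[\hslash]]$.
It would be false for isomorphism classes.

\begin{prop}
Let $p\geq5$ and $X=\mr{Spec}\,k[t,t^{-1}]$.
The Frobenius-projective structures with global charts $t$ and $t^2$ are distinct, but their quantizations are isomorphic as $\mcC_T$-algebras, by an isomorphism that is the identity modulo $\hslash$.
\end{prop}

\begin{proof}
The structures differ because $1,t,t^2,t^3$ are linearly independent over $k(t)^p$.

Let $\mcD$ be the restriction to $T$ of the completed Rees algebra of differential operators on $X$, with parameter $2\hslash$.
It is a $\mcC_T$-algebra via the $p$-curvature (cf.~\cite{BV}, \S\,1.2).
For any global \'etale function $u$, it is presented over $\mcC_T$ by the generators $Q=u$ and $P=2\hslash\,d/du$, with relations
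\[
[P,Q]=2\hslash,\qquad P^p=\xi_u^p,\qquad Q^p=u^p .
\]
It suffices to find lifts of $u$ and $\xi_u$ satisfying these relations in the quantization $*_{\mcV_u}$.
Indeed, they define a homomorphism from $\mcD$ which is the identity modulo $\hslash$, hence an isomorphism, and $\mcD$ does not depend on $u$.

Write $(x,y,\xi):=(x_u,y_u,\xi_u)$, and take all products below with respect to $*$.
By Proposition \ref{Pstar} (i), the powers of $x$ and the integer powers of $y$ are the usual ones.
Put $P:=\xi^{-p}y^2=\xi$ and $Q:=\xi^py^{-1}x$. The first two relations are immediate.
For the third, let $\theta:=yx$, so that $\theta y^{-1}=y^{-1}(\theta+\hslash)$. Then
\[
(y^{-m}\theta)^p=y^{-mp}\prod_{j\in\mathbb{F}_p}(\theta+j\hslash)\qquad(m=1,2).
\]
Comparing the two cases gives $(y^{-1}x)^p=y^{-p}x^p$, that is, $Q^p=u^p$.
\end{proof}

\end{document}
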